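\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of scattering below the ground state for the focusing, energy-critical Schr\"odinger equation in dimension $d=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Dodson's theorem that solutions of the focusing cubic Schr\"odinger equation on $\R^4$ with $\dot H^1$ data below the ground state are global and scatter. Below the ground state, the interaction Morawetz identity is coercive for the fixed weight $\jb{x-y}^{2-\eps}$. Truncating this weight produces an error with power decay, so the logarithmic divergence of the double Duhamel integral is harmless. No long time Strichartz estimate, frequency truncation of the Morawetz identity, or time-dependent radius is needed.

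\section{Introduction}

We consider the initial value problem
\begin{equation}\label{nls}
iu_t+\Delta u=F(u)=-|u|^2u,\qquad u(0)=u_0\in\dot H^1(\R^4).
\end{equation}
This is the case $d=4$ of the family with nonlinearity $-|u|^{4/(d-2)}u$ on $\R^d$, $d\ge3$. Solutions conserve the energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac14\|u\|_4^4,
\]
where $\|\cdot\|_q$ is the norm of $L^q(\R^4)$. The problem is energy-critical: the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves both the equation and $E$.

\begin{definition}[Solutions and scattering]
The scattering size of $u$ on an interval $I$ is $S_I(u)=\int_I\|u(t)\|_6^6\,dt$. A solution on $I$ is a function $u\in C(I;\dot H^1)$ that satisfies Duhamel's formula and has finite scattering size on compact subintervals. It scatters if $I=\R$ and $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to+\infty$ and as $t\to-\infty$.
\end{definition}

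By the local theory (\cite{CW}; see \cite[Theorem 1.3]{KV}), each $u_0$ generates a unique maximal solution, and $\nabla u\in L^2_tL^4_x$ on compact time intervals. A maximal solution with finite scattering size is global and scatters.

With the defocusing sign, all solutions scatter in every dimension $d\ge3$; see \cite{B,CKSTT,RV,V}. With the focusing sign there is an obstruction, the stationary solution
\[
W(x)=\big(1+|x|^2/8\big)^{-1},\qquad \Delta W+W^3=0 .
\]
It satisfies $\|\nabla W\|_2^2=\|W\|_4^4=4E(W)$, and it optimizes the Sobolev inequality \cite{A,Tal}, which therefore reads
\begin{equation}\label{sobolev}
\|f\|_4^2\le\frac{\|\nabla f\|_2^2}{\|\nabla W\|_2}.
\end{equation}
Kenig and Merle \cite{KM} observed that solutions which start below $W$ stay below $W$.

\begin{lemma}[Energy trapping]\label{trapping}
If $E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$, then $\|\nabla u(t)\|_2^2\le4E(u_0)<\|\nabla W\|_2^2$ throughout the lifespan of $u$.
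\end{lemma}

\begin{proof}
Whenever $\|\nabla u(t)\|_2\le\|\nabla W\|_2$, \eqref{sobolev} gives $E(u_0)\ge\frac14\|\nabla u(t)\|_2^2$. The claim follows by continuity in $t$.
\end{proof}

Scattering below the ground state was proved by Kenig and Merle \cite{KM} for radial data in dimensions $3$, $4$, $5$. For general data it was proved by Killip and Visan \cite{KV} when $d\ge5$, by Dodson \cite{D} when $d=4$, and in a recent preprint of Su and Zhao \cite{SZ} when $d=3$. Our purpose is to simplify the proof of the four-dimensional result.

\begin{theorem}[Dodson]\label{main}
Let $u_0\in\dot H^1(\R^4)$ satisfy $E(u_0)<E(W)$ and $\|\nabla u_0\|_2<\|\nabla W\|_2$. Then the solution of \eqref{nls} is global and scatters in both time directions. More generally, for each $E_*<\|\nabla W\|_2$ there is $C(E_*)<\infty$ such that, for every solution $u$ on an interval $I$,
\begin{equation}\label{bound}
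\sup_{t\in I}\|\nabla u(t)\|_2\le E_*\quad\Longrightarrow\quad S_I(u)\le C(E_*).
\end{equation}
\end{theorem}

The first assertion follows from \eqref{bound}, Lemma \ref{trapping} and the local theory. As in \cite{D}, we start from the concentration compactness reduction of \cite{KM,KV}, which is valid in all dimensions $d\ge3$. It reduces \eqref{bound} to the following theorem, which we prove in full.

\begin{theorem}[Rigidity]\label{rigidity}
Let $u$ be a solution of \eqref{nls} on $\R$ such that
\begin{gather}
\kappa:=\sup_{t\in\R}\frac{\|\nabla u(t)\|_2^2}{\|\nabla W\|_2^2}<1,\label{gap}\\
e^{-it\Delta}u(t)\rightharpoonup0\quad\text{weakly in $\dot H^1$ as }t\to\pm\infty,\label{nowaste}\\
\lim_{\nu\to0}\ \sup_{t\in\R}\int_{|\xi|\le\nu}|\xi|^2|\hat u(t,\xi)|^2\,d\xi=0.\label{lowfreq}
\end{gather}
Then $u\equiv0$.
\end{theorem}

When $d\ge5$, the double Duhamel argument shows that a minimal counterexample has finite mass \cite{KV}. When $d=4$ it only bounds the mass in a ball of radius $R$ by $\log R$, which is the true rate for $W$. The interaction Morawetz estimate of \cite{D} gains one factor of $\log R$, so the two effects are in balance. Breaking the tie there takes long time Strichartz estimates, a case distinction according to the frequency scale, a time-dependent radius with a smoothing algorithm, and a second pass through the Morawetz estimate. The three-dimensional argument of \cite{SZ} also uses long time Strichartz estimates and a moving radius, together with a frequency truncation.

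We use the weight $\jb{x-y}^{2-\eps}$, where $\jb z=(1+|z|^2)^{1/2}$ and $\eps=(1-\kappa)/2$. At each point the eigenvalues of its Hessian agree up to a factor $1-\eps$, and the gap \eqref{gap} pays for this anisotropy at all scales at once. The only error comes from cutting the weight off at a radius $R$, and it carries the factor $R^{-\eps}$. It follows that time averages of $\|u(t)\|_3^2$ decay like a power of the length of the interval. Inserting this decay into the same double Duhamel estimate shows that $u$ has no mass.

The contribution of this paper is this choice of interaction weight and the way the argument closes. The other ideas are borrowed. Theorem \ref{decay} follows the scheme of \cite[\S6]{KV}, and the $L^\infty_tL^3_x$ bound it contains is in \cite{D}. The double Duhamel argument goes back to \cite{CKSTT,Tao}; it is localized with a Gaussian in \cite{KV2} and used in four dimensions in \cite{MMZ,D}. Interaction Morawetz estimates originate in \cite{CKSTT04}; see \cite{PV} for general convex weights. Combining them with a localized sharp inequality is Dodson's idea \cite{D2,D}; see also \cite{DM}. Su and Zhao \cite{SZ} also pass to the modulus of the solution, apply a weighted Sobolev inequality, and retain the bi-Laplacian term. For a Hartree equation, Chung and Han \cite{CH} deduce vanishing mass from time integrability of the nonlinearity. Slightly subquadratic weights have been paired with Hardy's inequality in one-particle Morawetz estimates, for instance in \cite{MRR}.

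\medskip
\noindent\textbf{Outline of proof:} Section \ref{s2} collects the linear estimates and local conservation laws. Section \ref{s3} reduces Theorem \ref{main} to Theorem \ref{rigidity} and bounds $u$ in $L^3$. Section \ref{s4} estimates the mass on large balls, Section \ref{s5} proves the Morawetz estimate, and Section \ref{s6} combines the two. No result of \cite{D} or \cite{SZ} is used.

\section{Linear estimates and conservation laws}\label{s2}

The letters $M,N$ denote elements of $2^{\mathbf Z}$, and repeated indices are summed. Fix a radial $\chi\in C_c^\infty(\R^4)$ with $0\le\chi\le1$, equal to $1$ on $|x|\le1$ and supported in $|x|\le2$.

\begin{definition}[Littlewood--Paley projections]
Let $P_{\le N}$ be the Fourier multiplier with symbol $\chi(\xi/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$. We write $f_{\le N}=P_{\le N}f$ and $f_N=P_Nf$.
\end{definition}

We use the Bernstein and dispersive inequalities
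\begin{gather*}
\|f_N\|_2\lesssim N^{-1}\|\nabla f_N\|_2,\qquad \|f_N\|_q\lesssim N^{\frac4r-\frac4q}\|f_N\|_r\quad(1\le r\le q\le\infty),\\
\|e^{is\Delta}f\|_q\lesssim|s|^{-2+\frac4q}\|f\|_{q'}\quad(2\le q\le\infty).
\end{gather*}
They give $\|e^{is\Delta}f_N\|_5\lesssim\min(N^{12/5},|s|^{-6/5})\|f_N\|_{5/4}$, and hence
\begin{equation}\label{single}
\int_0^\infty\|e^{is\Delta}f_N\|_5\,ds\lesssim N^{2/5}\|f_N\|_{5/4}\lesssim N\|f_N\|_{20/19}.
\end{equation}

For $R>0$ and $z\in\R^4$, let $\gamma_{R,z}(x)=e^{-|x-z|^2/R^2}$.

\begin{lemma}\label{kernel}
Let $0<\sigma<1$ and $\frac1r=1-\frac\sigma4$. For $s,\tau>0$ put
\[
K_R(s,\tau)=\big(s+\tau+s\tau/R^2\big)^{\sigma-2}.
\]
Then, for $f,g\in L^1\cap L^{4/3}$,
\begin{equation}\label{bilinear}
\big|\langle\gamma_{R,z}\,e^{is\Delta}f,\,e^{-i\tau\Delta}g\rangle\big|\lesssim K_R(s,\tau)\|f\|_r\|g\|_r .
\end{equation}
Moreover, $\int_0^\infty\!\int_0^\infty K_R\,ds\,d\tau=C_\sigma R^{2\sigma}$ with $C_\sigma<\infty$.
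\end{lemma}

\begin{proof}
By translation take $z=0$. By density take $f,g$ Schwartz; this is allowed because $e^{is\Delta}$ maps $L^{4/3}$ to $L^4$. Put $\alpha=R^{-2}-\frac i4(\frac1s+\frac1\tau)$ and $\zeta=\frac x{2\tau}+\frac y{2s}$. The kernel of $e^{i\tau\Delta}\gamma_{R,0}e^{is\Delta}$ at $(x,y)$ has modulus
\[
\frac{1}{(4\pi)^4s^2\tau^2}\Big|\int_{\R^4}e^{-\alpha|v|^2-i\zeta\cdot v}\,dv\Big|
=\frac{\pi^2\,|e^{-|\zeta|^2/(4\alpha)}|}{(4\pi)^4\,|s\tau\alpha|^2}
\lesssim\big(s+\tau+s\tau/R^2\big)^{-2},
\]
since $\re(1/\alpha)>0$. This bounds the operator from $L^1$ to $L^\infty$. Its norm on $L^2$ is at most $1$, so interpolation gives \eqref{bilinear}. Finally, rescaling and integrating in $\tau$,
\[
\int_0^\infty\!\!\int_0^\infty K_R\,ds\,d\tau=\frac{R^{2\sigma}}{1-\sigma}\int_0^\infty\frac{s^{\sigma-1}}{1+s}\,ds.\qedhere
\]
\end{proof}

For a solution $u$, let $\rho=|u|^2\in C_tL^2_x$ and $p=\im(\bar u\nabla u)\in C_tL^{4/3}_x$. The standard local conservation laws
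\begin{equation}\label{laws}
\partial_t\rho=-2\partial_kp_k,\qquad
\partial_tp_j=-2\partial_k\re(\partial_j\bar u\,\partial_ku)+\tfrac12\partial_j\Delta\rho+\tfrac12\partial_j(\rho^2)
\end{equation}
hold in the sense of distributions. To verify them at this regularity, mollify $u$ in $x$. The nonlinear terms pass to the limit because $F(u)\in L^2_tL^{4/3}_x$ and $u,\nabla u\in L^2_tL^4_x$ locally in time.

\begin{definition}[Local mass]
Let $m(t,R)=\sup_{z\in\R^4}\int\gamma_{R,z}(x)\rho(t,x)\,dx$.
\end{definition}

This quantity is nondecreasing in $R$, and the mass of $u(t)$ in any ball of radius $R$ is at most $e\cdot m(t,R)$. Since $|\nabla\gamma_{R,z}|\lesssim R^{-1}\gamma_{R,z}^{1/2}$, the first law in \eqref{laws} gives $|\frac d{dt}\int\gamma_{R,z}\rho|\lesssim R^{-1}\|\nabla u\|_2(\int\gamma_{R,z}\rho)^{1/2}$. Therefore
\begin{equation}\label{lipschitz}
\big|m(t,R)^{1/2}-m(t',R)^{1/2}\big|\lesssim\frac{|t-t'|}R\,\|\nabla u\|_{L^\infty_tL^2_x}.
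\end{equation}

\section{Concentration compactness}\label{s3}

\begin{definition}[Almost periodicity]
A solution $u$ on $I$ is almost periodic if there are $N(t)>0$ and $x(t)\in\R^4$ such that the functions $N(t)^{-1}u(t,x(t)+\cdot/N(t))$, $t\in I$, form a precompact subset of $\dot H^1$.
\end{definition}

We quote the following from Killip and Visan \cite[Theorem 1.17 and Lemma 1.18]{KV}, where it is stated for every $d\ge3$. Part (ii) is the reduced Duhamel formula of \cite[\S6]{TVZ}.

\begin{theorem}\label{reduction}
\textup{(i)} Suppose that for some $E_*<\|\nabla W\|_2$ there is no finite $C(E_*)$ satisfying \eqref{bound}. Then there is a maximal, almost periodic solution $u$ on an interval $I$ with $S_I(u)=\infty$ and $\sup_I\|\nabla u(t)\|_2<\|\nabla W\|_2$, such that either $I$ has a finite endpoint, or $I=\R$ and $N(t)\ge1$ for all $t$.

\textup{(ii)} For every maximal, almost periodic solution, $e^{-it\Delta}u(t)\rightharpoonup0$ weakly in $\dot H^1$ as $t$ tends to either endpoint of its lifespan.
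\end{theorem}

\begin{proof}[Proof that Theorem \ref{rigidity} implies Theorem \ref{main}]
Suppose \eqref{bound} fails, and take $u$ from Theorem \ref{reduction}(i). We show that $u\equiv0$, contradicting $S_I(u)=\infty$.

The case of a finite endpoint is known \cite[Theorem 5.1]{KV}, and we include the short argument. Say $T_+=\sup I<\infty$. For $t<t'<T_+$, the endpoint Strichartz estimate \cite{KT} gives
\[
\|u(t)-e^{i(t-t')\Delta}u(t')\|_2\lesssim\|F(u)\|_{L^2([t,t'];L^{4/3})}\lesssim(T_+-t)^{1/2}.
\]
Letting $t'\to T_+$ and using (ii), we get $\|u(t)\|_2\lesssim(T_+-t)^{1/2}$. So $m(t,R)\to0$ as $t\to T_+$, and \eqref{lipschitz} gives $m(t_0,R)^{1/2}\lesssim(T_+-t_0)/R$ for every $t_0\in I$. Sending $R\to\infty$ yields $u(t_0)=0$.

In the other case \eqref{gap} holds, and \eqref{nowaste} is (ii). Let $\mathcal K$ be the precompact set of rescaled functions. As $N(t)\ge1$, the integral in \eqref{lowfreq} is at most $\sup_{v\in\mathcal K}\int_{|\xi|\le\nu}|\xi|^2|\hat v|^2\,d\xi$, which tends to $0$ with $\nu$. Thus Theorem \ref{rigidity} applies.
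\end{proof}

For the rest of the paper, $u$ satisfies the hypotheses of Theorem \ref{rigidity}. Implicit constants may depend on $u$, but never on times, radii or frequencies. For fixed $t$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\begin{aligned}
u_n^-&:=-i\int_{1/n}^ne^{is\Delta}F(u(t-s))\,ds=e^{i\Delta/n}u(t-\tfrac1n)-e^{in\Delta}u(t-n),\\
u_n^+&:=i\int_{1/n}^ne^{-i\tau\Delta}F(u(t+\tau))\,d\tau=e^{-i\Delta/n}u(t+\tfrac1n)-e^{-in\Delta}u(t+n).
\end{aligned}
\end{equation}
The integrals converge absolutely in $L^4$ by the dispersive estimate. By \eqref{nowaste}, $u_n^\pm\rightharpoonup u(t)$ weakly in $\dot H^1$ as $n\to\infty$, and hence weakly in $L^4$.

\begin{theorem}\label{decay}
For all $t$ and $N$,
\begin{equation}\label{L3}
\|u_N(t)\|_3\lesssim\min(N^{1/18},N^{-1/3}).
\end{equation}
In particular, $\sup_t\|u(t)\|_3<\infty$.
\end{theorem}

\begin{proof}
Put
\[
A(N)=\sum_{M\le N}\sup_t\|u_M(t)\|_5,\qquad \eta(N)=\sup_t\|\nabla u_N(t)\|_2 .
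\]
Bernstein's inequality gives $A(N)\lesssim N^{1/5}$. The function $\eta$ is bounded, and $\eta(N)\to0$ as $N\to0$ by \eqref{lowfreq}.

By Fourier support, $P_NF(u_{\le N/16})=0$. Telescoping,
\[
P_NF(u)=\sum_{M\ge N/8}P_N\big[F(u_{\le M})-F(u_{\le M/2})\big].
\]
The bracket is pointwise $\lesssim|u_M|(|u_{\le M}|^2+|u_{\le M/2}|^2)$. By H\"older's inequality with $\frac{19}{20}=\frac12+\frac14+\frac15$, its $L^{20/19}$ norm is $\lesssim M^{-1}\eta(M)A(M)$. So \eqref{duhamel} and the estimates that gave \eqref{single} yield
\[
\sup_t\|u_N(t)\|_5\lesssim N\sup_t\|P_NF(u(t))\|_{20/19}\lesssim\sum_{M\ge N/8}\frac NM\,\eta(M)A(M).
\]
Summing over frequencies up to $N$,
\begin{equation}\label{recurrence}
A(N)\lesssim\sum_M\min\Big(1,\frac NM\Big)\eta(M)A(M).
\end{equation}

For $\delta>0$ let $\omega(N)=N^{9/10}+\delta N^{1/5}$ and $X_\delta=\sup_NA(N)/\omega(N)$, which is finite. Both exponents lie in $(0,1)$, so $\sum_M\min(1,N/M)\,\omega(M)\lesssim\omega(N)$ uniformly in $\delta$. In \eqref{recurrence}, use $A(M)\le X_\delta\,\omega(M)$ for $M\le N_0$ and $A(M)\lesssim N_0^{-7/10}\omega(M)$ for $M>N_0$. The result is
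\[
X_\delta\le C X_\delta\sup_{M\le N_0}\eta(M)+CN_0^{-7/10},
\]
with $C$ independent of $\delta$ and $N_0$. Fix $N_0$ so small that the first term can be absorbed, and let $\delta\to0$. This gives $A(N)\lesssim N^{9/10}$, and therefore
\[
\|u_N\|_3\le\|u_N\|_5^{5/9}\|u_N\|_2^{4/9}\lesssim N^{\frac12-\frac49}=N^{1/18}.
\]
The other bound in \eqref{L3} is Bernstein's inequality.
\end{proof}

\section{Local mass estimate}\label{s4}

\begin{theorem}[Double Duhamel estimate]\label{double}
Let $0<\sigma\le\frac12$. For all $R,T>0$,
\begin{gather}
\sup_t\,m(t,R)\lesssim_\sigma R^{2\sigma},\label{masssup}\\
\int_0^Tm(t,R)\,dt\lesssim_\sigma R^{2\sigma}\sup_{|J|=T}\int_J\|u(t)\|_3^2\,dt,\label{massavg}
\end{gather}
where the last supremum is over all intervals $J\subset\R$ of length $T$.
\end{theorem}

\begin{proof}
Let $r$ be as in Lemma \ref{kernel}. Since $u$ is bounded in $L^3\cap L^4$,
\[
\|F(u(t))\|_r\le\|u(t)\|_3^{3(1-\sigma)}\|u(t)\|_4^{3\sigma}\lesssim\|u(t)\|_3 .
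\]
The form $\langle\gamma_{R,z}f,g\rangle$ is bounded on $L^4\times L^4$. Taking the weak limits in \eqref{duhamel} one at a time,
\[
\int\gamma_{R,z}\,\rho(t)\,dx=\lim_{n\to\infty}\lim_{n'\to\infty}\langle\gamma_{R,z}u_n^-,u_{n'}^+\rangle .
\]
Hence \eqref{bilinear} gives
\[
m(t,R)\lesssim\int_0^\infty\!\!\int_0^\infty K_R(s,\tau)\,\|u(t-s)\|_3\,\|u(t+\tau)\|_3\,ds\,d\tau .
\]
As $K_R$ has integral $C_\sigma R^{2\sigma}$, \eqref{masssup} follows. For \eqref{massavg}, integrate over $t\in[0,T]$ and apply the Cauchy--Schwarz inequality in $t$ for fixed $s,\tau$.
\end{proof}

\section{Interaction Morawetz estimate}\label{s5}

For a real, even $b\in C_c^\infty(\R^4)$ let
\[
\mathcal M_b(t)=2\iint\rho(t,y)\,\nabla b(x-y)\cdot p(t,x)\,dx\,dy .
\]
By \eqref{laws}, $p\in C^1_tH^{-4}_x$ and $\nabla b*\rho\in C^1_tH^4_x$. So the product rule applies, and \eqref{laws} gives $\frac d{dt}\mathcal M_b=\B_b$, where
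\begin{equation}\label{form}
\begin{aligned}
\B_b={}&4\iint\partial_j\partial_kb(x-y)\big[\rho(y)\re(\partial_j\bar u\,\partial_ku)(x)-p_j(x)p_k(y)\big]\,dx\,dy\\
&-\iint\Delta b(x-y)\,\rho(y)\rho(x)^2\,dx\,dy-\iint\Delta^2b(x-y)\,\rho(y)\rho(x)\,dx\,dy .
\end{aligned}
\end{equation}
We use the notation $\B_b$ for any smooth $b$ for which these integrals converge absolutely. Now set
\[
\eps=\frac{1-\kappa}2\in(0,\tfrac12],\qquad a(z)=\frac{\jb z^{2-\eps}}{2-\eps},\qquad a_R(z)=\chi(z/R)\,a(z).
\]

\begin{lemma}[Truncation]\label{truncation}
The integrals defining $\B_a(t)$ converge absolutely, and for $R\ge1$,
\[
|\B_a(t)-\B_{a_R}(t)|\lesssim R^{-\eps/2}.
\]
\end{lemma}

\begin{proof}
The function $b=a-a_R$ vanishes on $|z|\le R$, and $|\nabla^kb(z)|\lesssim|z|^{2-k-\eps}$ for $k\le4$. Also $2|p(x)||p(y)|\le\rho(y)|\nabla u(x)|^2+\rho(x)|\nabla u(y)|^2$. For $L\ge R$ put $V=\mathbf 1_{\{|z|\le2L\}}*\rho$. The region $L\le|x-y|\le2L$ then contributes to \eqref{form}, in absolute value,
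\begin{equation}\label{shell}
\lesssim L^{-\eps}\int V\,\big(|\nabla u|^2+\rho^2+L^{-2}\rho\big)\,dx .
\end{equation}
By \eqref{masssup} with $\sigma=\eps/4$, we have $\|V\|_\infty\lesssim L^{\eps/2}$. By Theorem \ref{decay}, $\|\rho\|_{3/2}\lesssim1$, so $\|V\|_{3/2}\lesssim L^4$ and
\[
\int V\rho\,dx\le\|\rho\|_{3/2}\|V\|_{3/2}^{1/2}\|V\|_\infty^{1/2}\lesssim L^{2+\eps/4}.
\]
Thus \eqref{shell} is $\lesssim L^{-\eps/2}$. Sum over $L=R,2R,4R,\dots$.
\end{proof}

The next lemma is the only place where the size of $\kappa$ matters.

\begin{lemma}[Coercivity]\label{coercivity}
For every $t$, $\B_a(t)\gtrsim m(t,1)^2$.
\end{lemma}

\begin{proof}
Let $w(z)=\jb z^{-\eps}$. Then $\partial_j\partial_ka=w\,(\delta_{jk}-\eps z_jz_k\jb z^{-2})$, so
\begin{equation}\label{hessian}
(\partial_j\partial_ka)\ge(1-\eps)\,w\,\mathrm{Id},\qquad
\Delta a=(4-\eps)\jb z^{-\eps}+\eps\jb z^{-2-\eps}\le4w .
\end{equation}
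In $\R^4$ we have $-\Delta\jb z^{-s}=s(2-s)\jb z^{-s-2}+s(s+2)\jb z^{-s-4}$, whence
\[
-\Delta^2a=\eps w\Big[\frac{(4-\eps)(2-\eps)}{\jb z^2}+\frac{(2+\eps)(4-2\eps)}{\jb z^4}+\frac{(2+\eps)(4+\eps)}{\jb z^6}\Big]\gtrsim e^{-|z|^2/2}.
\]
Since $\gamma_{1,z}(x)\gamma_{1,z}(y)\le e^{-|x-y|^2/2}$ for every $z$, the last term of $\B_a$ is $\gtrsim m(t,1)^2$. It remains to show that the first two terms have a nonnegative sum.

Let $f=|u|\in\dot H^1$ and $v=p/f$, with $v=0$ where $u=0$. Almost everywhere,
\[
p=fv,\qquad \re(\partial_j\bar u\,\partial_ku)=\partial_jf\,\partial_kf+v_jv_k .
\]
Put $Z=f(y)v(x)-f(x)v(y)$. Symmetrizing in $x$ and $y$,
\[
\iint\partial_j\partial_ka(x-y)\big[\rho(y)v_j(x)v_k(x)-p_j(x)p_k(y)\big]
=\frac12\iint\partial_j\partial_ka(x-y)Z_jZ_k\ge0 .
\]
By \eqref{hessian}, it therefore suffices to prove, for each fixed $y$, that
\begin{equation}\label{weighted}
\int w(x-y)f(x)^4\,dx\le(1-\eps)\int w(x-y)|\nabla f(x)|^2\,dx .
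\end{equation}

Translate so that $y=0$, and let $g=w^{1/2}f$. We have $|\nabla w^{1/2}|\le\frac\eps2w^{1/2}/|x|$, and Hardy's inequality $\|h/|x|\|_2\le\|\nabla h\|_2$ holds on $\dot H^1(\R^4)$. Hence $g\in\dot H^1$ and
\[
\|w^{1/2}\nabla f\|_2\ge\|\nabla g\|_2-\tfrac\eps2\big\|g/|x|\big\|_2\ge(1-\tfrac\eps2)\|\nabla g\|_2 .
\]
On the other hand, \eqref{sobolev} and \eqref{gap} give
\[
\int wf^4\,dx\le\|u\|_4^2\,\|g\|_4^2\le\kappa\|\nabla g\|_2^2 .
\]
Since $\kappa=1-2\eps\le(1-\eps)(1-\frac\eps2)^2$, this proves \eqref{weighted}.
\end{proof}

\begin{theorem}\label{morawetz}
For every interval $J$ of length $T\ge1$,
\[
\frac1T\int_Jm(t,1)^2\,dt\lesssim T^{-\eps/10}.
\]
\end{theorem}

\begin{proof}
For $R\ge1$, Young's inequality gives
\[
|\mathcal M_{a_R}(t)|\lesssim\|\nabla a_R\|_{4/3}\|p\|_{4/3}\|\rho\|_2\lesssim R^4 .
\]
Integrate $\frac d{dt}\mathcal M_{a_R}=\B_{a_R}$ over $J$. By Lemmas \ref{coercivity} and \ref{truncation},
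\[
\int_Jm(t,1)^2\,dt\lesssim\int_J\B_a(t)\,dt\lesssim R^4+TR^{-\eps/2}.
\]
Take $R=T^{1/5}$.
\end{proof}

\section{Rigidity}\label{s6}

\begin{proof}[Proof of Theorem \ref{rigidity}]
We first bound $\|u(t)\|_3$ by a power of $m(t,1)$. The kernel of $P_N$ is $O(N^4\jb{Nx}^{-5})$. Using the Cauchy--Schwarz inequality and then summing over unit cubes,
\[
|u_N(t,x)|^2\lesssim\int N^4\jb{N(x-y)}^{-5}\rho(t,y)\,dy\lesssim(1+N^4)\,m(t,1).
\]
Therefore
\[
\|u_N(t)\|_3\le\|u_N(t)\|_\infty^{1/3}\|u_N(t)\|_2^{2/3}\lesssim(1+N^{-2/3})\,m(t,1)^{1/6}.
\]
Take the geometric mean of this bound and \eqref{L3}, with weights $\frac1{20}$ and $\frac{19}{20}$, and sum over $N$:
\[
\|u(t)\|_3\lesssim m(t,1)^{1/120}\sum_N\min(N^{7/360},N^{-19/60})\lesssim m(t,1)^{1/120}.
\]
By H\"older's inequality and Theorem \ref{morawetz}, with $c=\eps/1200$,
\begin{equation}\label{average}
\sup_{|J|=T}\frac1T\int_J\|u(t)\|_3^2\,dt\lesssim T^{-c}\qquad(T\ge1).
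\end{equation}

Now take $R=T^2$. For $t\in[0,T]$, \eqref{lipschitz} gives $m(0,T^2)\lesssim m(t,T^2)+T^{-2}$. Average in $t$, and apply \eqref{massavg} with $\sigma=c/8$, followed by \eqref{average}:
\[
m(0,T^2)\lesssim T^{4\sigma}T^{-c}+T^{-2}\lesssim T^{-c/2}.
\]
The left side is nonnegative and nondecreasing in $T$, so it vanishes. Thus $u(0)=0$, and $u\equiv0$ by uniqueness. This proves Theorem \ref{rigidity}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, ``Probl\`emes isop\'erim\'etriques et espaces de Sobolev'', \textit{J. Differential Geom.} \textbf{11} (1976) 573--598.

\bibitem{B} J. Bourgain, ``Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case'', \textit{J. Amer. Math. Soc.} \textbf{12} (1999) 145--171.

\bibitem{CW} T. Cazenave and F. B. Weissler, ``The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$'', \textit{Nonlinear Anal.} \textbf{14} (1990) 807--836.

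\bibitem{CH} P.-H. Chung and D. Han, ``Unconditional scattering below the ground state for the three-dimensional focusing energy-critical generalized Hartree equation'', preprint, arXiv:2610.35700.

\bibitem{CKSTT04} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, ``Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$'', \textit{Comm. Pure Appl. Math.} \textbf{57} (2004) 987--1014.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, ``Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$'', \textit{Ann. of Math.} \textbf{167} (2008) 767--865.

\bibitem{D2} B. Dodson, ``Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state'', \textit{Adv. Math.} \textbf{285} (2015) 1589--1618.

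\bibitem{D} B. Dodson, ``Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$'', \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{52} (2019) 139--180; preprint version arXiv:1409.1950.

\bibitem{DM} B. Dodson and J. Murphy, ``A new proof of scattering below the ground state for the non-radial focusing NLS'', \textit{Math. Res. Lett.} \textbf{25} (2018) 1805--1825.

\bibitem{KT} M. Keel and T. Tao, ``Endpoint Strichartz estimates'', \textit{Amer. J. Math.} \textbf{120} (1998) 955--980.

\bibitem{KM} C. Kenig and F. Merle, ``Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case'', \textit{Invent. Math.} \textbf{166} (2006) 645--675.

\bibitem{KV} R. Killip and M. Visan, ``The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher'', \textit{Amer. J. Math.} \textbf{132} (2010) 361--424; arXiv:0804.1018.

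\bibitem{KV2} R. Killip and M. Visan, ``Global well-posedness and scattering for the defocusing quintic NLS in three dimensions'', \textit{Anal. PDE} \textbf{5} (2012) 855--885.

\bibitem{MRR} F. Merle, P. Rapha\"el, and I. Rodnianski, ``Type II blow up for the energy supercritical NLS'', \textit{Camb. J. Math.} \textbf{3} (2015) 439--617.

\bibitem{MMZ} C. Miao, J. Murphy, and J. Zheng, ``The defocusing energy-supercritical NLS in four space dimensions'', \textit{J. Funct. Anal.} \textbf{267} (2014) 1662--1724.

\bibitem{PV} F. Planchon and L. Vega, ``Bilinear virial identities and applications'', \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009) 261--290.

\bibitem{RV} E. Ryckman and M. Visan, ``Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$'', \textit{Amer. J. Math.} \textbf{129} (2007) 1--60.

\bibitem{SZ} Q. Su and Z. Zhao, ``Scattering below the ground state for the three-dimensional focusing energy-critical NLS'', preprint, arXiv:2609.30228.

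\bibitem{Tal} G. Talenti, ``Best constant in Sobolev inequality'', \textit{Ann. Mat. Pura Appl.} \textbf{110} (1976) 353--372.

\bibitem{Tao} T. Tao, ``A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations'', \textit{Dyn. Partial Differ. Equ.} \textbf{4} (2007) 1--53.

\bibitem{TVZ} T. Tao, M. Visan, and X. Zhang, ``Minimal-mass blowup solutions of the mass-critical NLS'', \textit{Forum Math.} \textbf{20} (2008) 881--919.

\bibitem{V} M. Visan, ``The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions'', \textit{Duke Math. J.} \textbf{138} (2007) 281--374.

\end{thebibliography}

\end{document}
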